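\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\KL}{KL}

\title{Segmentation and Throttling on Optimal Search Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching platform decides who meets whom and how often. Its users decide whether to match, and they bargain over output. I study the design of such a platform in the Shimer--Smith model with a rich set of types. For every compact type space and continuous production function, output is maximized by splitting the market into submarkets with two types each. Maximal output is the value of the Shapley--Shubik dual with one explicit correction term, which yields a necessary and sufficient condition for assortative search to be efficient. With a continuum of privately known types, patient users and a sorting condition on primitives, I find the revenue-maximizing platform in closed form, allowing all meeting networks and all of their equilibria. The monopolist sorts perfectly but slows the search of an interval of paying users, because a user who is slow to find a new partner loses part of his information rent in bargaining. This delay persists as the meeting technology becomes arbitrarily fast.
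\end{abstract}

\section{Introduction}

Job boards and dating services can introduce people at almost no cost, yet their users still spend long periods searching. These intermediaries choose which users see one another and how many introductions each receives. Part of the search friction in such a market is therefore a design decision. What friction would a planner choose, and what friction would a monopolist choose?

\citet{W} poses these questions by adding a platform designer to the model of \citet{SS}. He considers two types and assumes that low types never reject one another. He shows that assortative search then maximizes both output and revenue, conditional on who is served. He also identifies the obstacle to a general theory. A meeting is useful only if the partner is unmatched, so a platform can speed up one group by directing it to a second group that is kept idle. His numerical examples show that this \emph{availability channel} can overturn both conclusions. With many types, the designer chooses an entire network of meeting rates. Availability, wages and acceptance decisions solve a nonlinear system on that network, and the system can have several solutions.

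In this paper, I study the planner's and the monopolist's problems with many types and no restriction on which meetings are accepted. The designer controls both the composition and the speed of search, up to a technological cap.

The first main result solves the planner's problem in general. Types may be multidimensional, the market may have one side or two, and characteristics need not be complements. An efficient platform can always be built from separate submarkets, each with one type on either side. Its output is given by the dual of the frictionless assignment problem, with one additional term that prices availability. Assortative search is efficient if and only if complementarity outweighs this term for every pair of types. Supermodularity of the square root of output is sufficient at every level of frictions.

The second main result characterizes the revenue-maximizing platform. It has three tiers. Low types are excluded, and high types meet their own type as fast as the technology allows. Intermediate types also meet their own type, but they are \emph{throttled}. With patient agents, a throttled type $x$ is unmatched a fraction
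\[
2\sqrt{\frac{1-F(x)}{F'(x)}\,\frac{f_1(x,x)}{f(x,x)}}-1
\]
of the time, where $F$ is the type distribution and $f$ is match output. The meeting technology does not enter this expression. With $f(x,y)=xy$ and exponential types, about $52\%$ of paying users remain unmatched as the cap on meeting rates tends to infinity.

The reason lies in bargaining. Consider an agent who buys a plan meant for a less productive type. If he can replace a partner at once, he keeps all of his additional output. If replacement is slow, his partner takes nearly half of it. Slow search thus lowers information rents proportionally more than it lowers output.

The difficult step is to show that no other network does better. Throttled users are unusually available, which makes them attractive partners for users whose speed is limited by the cap. I bound the gain from any such pairing by the squared difference between the two types' rent shares. The sorting condition says that the cost of mismatch is at least this large. With multiplicative output, it holds at every cap for exponential and Pareto types, among others.

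The revenue theorem is less general than the efficiency theorem. It requires a zero or small discount rate, or else discounting that comes from agents leaving the market. Some sorting condition is also needed, as I show by example. Outside these conditions I do not find the exact optimum. For multiplicative output and regular distributions, however, I bound the loss from the throttled platform and show that delay persists at every discount rate.

\subsection*{Related Literature}

The closest paper is \citet{W}, from which I take the model, the incentive constraints and the idea of the availability channel. His Proposition 7 shows that slowing the low type reduces the high type's rent, and finds the best two-type platform among those on which cross-type meetings are rejected. The objective \eqref{E:pointwise} below is the continuum version of his tradeoff. The contribution here is to prove that its solution is optimal among all platforms and equilibria, and to solve the planner's problem when availability matters.

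\citet{DL}, \citet{J} and \citet{GP} study screening by static matchmakers, and I share with them the methods of \citet{MR} and \citet{My}. Delay is a screening device in the queueing model of \citet{Af}, where customers differ in their cost of waiting. In \citet{Gi}, a matchmaker prolongs search because it is paid while users search. \citet{ABF} find that a platform with horizontally differentiated users wants to reduce search frictions. In the present model all users are equally patient, fees need not depend on match status, and delay works through Nash bargaining.

\citet{ILMW} design meeting rates when agents have random match values and cannot make transfers. They obtain a quarter of optimal welfare with star-shaped submarkets, and show that their problem is NP-hard. \citet{JT} and \citet{Me} study the segmentation of search markets. Competitive search models \citep{Moen,EK} start from submarkets, whereas I derive them as an optimal choice among overlapping networks. Root-supermodularity is the sorting condition of \citet{EK}. The frictionless benchmarks are \citet{ShSh} and \citet{B}.

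\section{Matching Model}

A unit mass of agents has types $x\in X$ with distribution $F$. A match between $x$ and $y$ produces a flow $f(x,y)=f(y,x)\ge0$ and dissolves at rate $\alpha>0$. Agents discount at rate $r\geq0$. No agent can be called to meet at a rate above $\rho>0$. Write
\[
k=\frac\rho\alpha,\qquad \theta=\frac{\rho}{2(r+\alpha)},\qquad b=\frac r{r+\alpha}.
\]

The case $r=0$ has two interpretations. It is the patient limit of a market with infinitely lived agents. It also describes exactly a market in which agents discount only because they leave at some rate $\delta>0$, and are replaced by unmatched agents of the same type. A match then ends at rate $\alpha+2\delta$, and the equations below hold with $r=0$ and $\alpha+2\delta$ in place of $\alpha$.

\subsubsection*{Platforms and Market Clearing}

A platform divides the population into groups $i\in I$, where $(I,\mu)$ is a standard Borel probability space. Members of group $i$ have type $x_i$, and the distribution of $x_i$ under $\mu$ is $F$. Write $f_{ij}=f(x_i,x_j)$. Each group receives a measure $g_i$ on $I$ with $g_i(I)\le1$, and its members are called to meet groups in $dj$ at rate $\rho g_i(dj)$. Exclusion is $g_i=0$. All objects are measurable. Since a meeting has two participants,
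\begin{equation}\tag{MCC}\label{E:MCC}
\mu(di)\,g_i(dj)\ \text{ is a symmetric measure on } I\times I.
\end{equation}
This is the technology of \citet[Section 5.2]{W}. His baseline model further requires $g_i(I)\in\{0,1\}$, so all upper bounds below apply to it as well.

\subsubsection*{Search and Matching}

A call becomes a meeting only when both agents are unmatched. They then observe each other's type. If they agree to match, they divide the surplus equally.

\begin{defn}[Directed Steady State Search Equilibrium]
A DSE consists of reservation wages $w_i\geq 0$, unmatched fractions $u_i\in[0,1]$ and symmetric matching sets $\M(i)$. The set $\M(i)$ contains every $j$ with $f_{ij}>w_i+w_j$ and no $j$ with $f_{ij}<w_i+w_j$, and
\[
w_i=\theta\int_{\M(i)}(f_{ij}-w_i-w_j)\,u_j\,g_i(dj),\qquad
1-u_i=k\,u_i\int_{\M(i)}u_j\,g_i(dj).
\]
\end{defn}

The stock of matched agents and their partners is
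\[
m(di,dj)=k\,u_iu_j\,\mathbf 1\{j\in\M(i)\}\,g_i(dj)\,\mu(di).
\]
This measure is symmetric and has marginal $(1-u_i)\mu(di)$. Steady-state output is $\W=\frac12\int f\,dm$. For $u_i<1$, let $\E_i$ denote the expectation over the partner $j$ of a matched member of group $i$. The cap on meeting rates implies
\begin{equation}\tag{CAP}\label{E:cap}
\E_i\left[\frac{1-u_i}{k\,u_iu_j}\right]=g_i(\M(i))\le1.
\end{equation}
The balance equation also gives $u_i\ge1/(1+k)$.

\subsubsection*{The Assortative Benchmark}

On the \emph{assortative platform}, each type meets itself at the maximal rate. Every type is unmatched with probability $u^0$, the positive root of $1-u^0=k(u^0)^2$. I write $s=1-u^0$ for the matched fraction.

\section{Equilibrium and Efficiency}

\subsection{Submarkets}

A \emph{submarket} $(x,y,v)$, with $v\in[u^0,1]$, consists of a fast group of type $x$ and a slow group of type $y$ that meet only each other. Put $u=1/(1+kv)$, so that $u\le u^0\le v$. The fast and slow groups have sizes in the ratio $(1-v):(1-u)$. They are called at rates $\rho$ and $\rho(1-v)/(1-u)$, which satisfy \eqref{E:MCC}.

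A submarket has a DSE in which every meeting is accepted. The balance equations hold at the unmatched fractions $u$ and $v$. The Bellman equations read $w_i=\omega_iS$, where $\omega_i=\theta(1-u_i)/(ku_i)$ and $S$ is the match surplus. They are solved by $S=f(x,y)/(1+\omega_i+\omega_j)\ge0$. I call a platform \emph{segmented} if it is a collection of submarkets.

\subsection{Efficient Platforms}

The planner observes types and chooses a platform and a DSE to maximize $\W$. Call $p:X\to[0,\infty)$ \emph{admissible} if it is continuous and
\begin{equation}\label{E:dual}
p(x)+p(y)-f(x,y)\ \ge\ u^0\left(\sqrt{s\,p(x)}-\sqrt{p(y)}\right)_+^2\qquad\text{for all }x,y.
\end{equation}

\begin{thm}[Efficient Platform]\label{T:eff}
Let $X$ be a compact metric space and let $f$ be continuous. For every $r\ge0$, some segmented platform maximizes output among all platforms and all DSE. Its output is
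\[
\W^*=s\cdot\inf\left\{\int p\,dF:\ p\text{ is admissible}\right\}.
\]
If there are $n$ types, $n$ submarkets suffice.
\end{thm}

A two-sided market is the case in which $f$ vanishes on pairs from the same side. With zero on the right, \eqref{E:dual} would be the usual condition that no pair blocks. The new term is the saving from keeping cheap agents idle so that expensive agents find partners sooner. It is positive only when $p(y)<s\,p(x)$.

The proof accounts for agents' time. Measured in mean match durations, a match uses one unit of time in production and some time in search. To a group with $u_i<u^0$, I charge the search time $1/(ku_j)$ needed to find partner $j$ at full speed. To any other group, I charge its actual average search time. No group is charged more time than it has. Moreover, every match is charged at least what it would cost in some submarket, however the network is arranged.

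\begin{cor}[Assortative Efficiency]\label{C:eff}
In the setting of Theorem \ref{T:eff}, let $F$ have full support. The assortative platform is efficient if and only if
\begin{equation}\label{E:becker}
f(x,x)+f(y,y)-2f(x,y)\ \ge\ u^0\left(\sqrt{s\,f(x,x)}-\sqrt{f(y,y)}\right)_+^2\qquad\text{for all }x,y.
\end{equation}
If $X\subset\mathbb R$ and $\sqrt f$ is supermodular, this holds for all $\rho$ and $\alpha$.
\end{cor}

Consider the two examples in Appendix B of \citet{W}, with $x$ the high type. In the first, the two sides of \eqref{E:becker} are $0.01$ and about $0.0008$. This proves the efficiency of assortative search that he finds numerically. In the second, where he finds that mismatch raises output, they are $0.03$ and about $0.26$.

\section{Platform Design}

Types are now private. Let $X\subset(0,\infty)$ be an open interval, possibly unbounded, on which $F$ has a positive density. Let $h=(1-F)/F'$. Assume that $f$ is twice continuously differentiable, that $f$, $f_1$ and $f_{12}$ are positive, and that $\int f(x,x)\,dF<\infty$. Supermodularity and the symmetry of $m$ give $\int f\,dm\le\int f(x,x)\,dF$.

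\subsection{Implementability}

The designer offers a stationary menu $(g_x,t_x)_{x\in X}$, where $t_x$ is a flow fee. Groups are reports, so $I=X$. A type $x$ who always reports $\hat x$ chooses his own acceptance set. His reservation wage solves
\[
\tilde w_{x,\hat x}=\theta\int\big[f(x,y)-\tilde w_{x,\hat x}-w_y\big]_+u_y\,g_{\hat x}(dy).
\]
A platform and its DSE are \emph{implementable} if
\begin{equation}\tag{IC}\label{E:IC}
U(x):=w_x-t_x\ \ge\ \max\{0,\ \tilde w_{x,\hat x}-t_{\hat x}\}\qquad\text{for all }x,\hat x.
\end{equation}
\citet[Proposition 4]{W} shows that these constraints also deter agents who can change their report whenever they are unmatched. His argument does not use the number of types. Revenue is $REV=\int t\,dF$, and $REV^*$ is its supremum over implementable platforms and their DSE.

It is convenient to describe speed by the discounted share of time that a currently unmatched agent expects to spend unmatched,
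\[
q_x=\Big(1+2\theta\int_{\M(x)}u_y\,g_x(dy)\Big)^{-1}.
\]
The balance equation gives
\begin{equation}\label{E:qu}
u_x=\frac{(1-b)q_x}{1-bq_x},\qquad 1-q_x=\psi_x(1-u_x),\qquad\text{where }\psi_x=1-bq_x.
\end{equation}
Thus $q_x=u_x$ and $\psi_x=1$ when $r=0$. On the assortative platform, $q_x$ equals $q^0=1/(1+2\theta u^0)$. Let $\pi_{xy}=(f(x,y)+w_x-w_y)/2$ be the bargained payoff of $x$ in a match with $y$. It lies in $[0,f(x,y)]$ whenever the match is accepted. The Bellman equation can be written in two ways:
\begin{equation}\label{E:bell}
w_x=(1-q_x)\,\E_x\pi_{xy}=\eta_x\,\E_x[f(x,y)-w_y],\qquad\text{where }\eta_x=\frac{1-q_x}{1+q_x}.
\end{equation}
Such expressions are zero when $q_x=1$.

\begin{lem}\label{L:rev}
Every implementable platform satisfies
\[
REV\le\mathcal R:=\int\psi_x\left[\pi_{xy}-\frac{h(x)f_1(x,y)}{1+q_x}\right]dm.
\]
\end{lem}

\subsection{Revenue Maximizing Platforms}

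Define $\zeta(x)=h(x)f_1(x,x)/f(x,x)$. I call the environment \emph{regular} if $\zeta$ is nonincreasing. If type $x$ matches only with itself, its contribution to $\mathcal R$ is
\begin{equation}\label{E:pointwise}
f(x,x)\,(1-q)\left[\frac12-\frac{\zeta(x)}{1+q}\right],\qquad q\in[q^0,1].
\end{equation}
This is strictly concave in $q$ and is maximized at
\[
q_x^*=\min\Big\{1,\ \max\big\{q^0,\ 2\sqrt{\zeta(x)}-1\big\}\Big\}.
\]
Let $V_x$ be the maximum and let $V=\int V_x\,dF$. Let $u_x^*$ and $\eta_x^*$ correspond to $q_x^*$ through \eqref{E:qu} and \eqref{E:bell}. The \emph{throttled platform} is the menu
\[
g_x=\frac{1-u_x^*}{k(u_x^*)^2}\,\delta_x,\qquad
t_x=\frac{1-q_x^*}{2}f(x,x)-\int_{\inf X}^x\eta_y^*f_1(y,y)\,dy,
\]
where $\delta_x$ is the point mass at $x$. Put $z^0=(1+q^0)/2$. Types with $\zeta\ge1$ are excluded, types with $\zeta\le(z^0)^2$ search at full speed, and the types in between are slowed.

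\begin{prop}\label{P:impl}
In a regular environment, the throttled platform is implementable and earns $V$. No implementable platform on which all matches are between equal types earns more.
\end{prop}

It remains to compare this platform with those that mix types. Let
\[
\sigma_x=\min\Big\{1,\ \sqrt{\zeta(x)},\ \zeta(x)/z^0\Big\}.
\]
For an included type, $\sigma_x=2\zeta(x)/(1+q_x^*)$ is the share of gross value in \eqref{E:pointwise} that is lost to information rents. The cost of mismatching $x$ and $y$ is measured by
\[
\Gamma(x,y)=\ln\frac{f(x,x)f(y,y)}{f(x,y)^2}+\sigma_x\ln\frac{f_1(x,y)}{f_1(x,x)}+\sigma_y\ln\frac{f_1(y,x)}{f_1(y,y)}.
\]
The first term reflects output and the other two reflect rents. All three depend only on primitives.

\begin{assumption}[Sorting Condition]
The sorting condition holds if $\Gamma(x,y)\ge(\sigma_x-\sigma_y)^2$ for all $x,y$. It holds \emph{with margin $c>0$} if $\Gamma(x,y)\ge(\sigma_x-\sigma_y)^2+c(1-\sigma_x)^2(x-y)^2$ for all $x,y$.
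\end{assumption}

\begin{thm}[Optimal Platform]\label{T:rev}
Consider a regular environment with any $\rho,\alpha>0$.
\begin{enumerate}[(i)]
\item If $r=0$ and the sorting condition holds, the throttled platform maximizes revenue. On every optimal platform, almost all matches are between equal types and $u_x=u_x^*$ for almost every $x$.
\item Suppose that $X$ is bounded and that $f$ extends to a positive $C^1$ function on the closure of $X^2$. For every $c>0$ there is $\bar r>0$, independent of $F$, such that the same conclusions hold whenever $r\le\bar r$ and the sorting condition holds with margin $c$.
\end{enumerate}
\end{thm}

The proof attaches a multiplier to \eqref{E:cap} in multiplicative form and applies H\"older's inequality. This replaces the network by an inequality for a single matched pair. The pair's departures from their target speeds enter that inequality as relative entropies, which limit the gain from availability to $(\sigma_x-\sigma_y)^2$.

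When $f(x,y)=xy$, we have $\zeta(x)=h(x)/x$ and $\Gamma(x,y)=(\sigma_y-\sigma_x)\ln(x/y)$. In a regular environment, the sorting condition then says that $\sigma$ falls no faster than $\ln x$ rises.\footnote{It holds with a margin if $X$ is bounded away from $0$ and $\infty$ and $-d\sigma/d\ln x$ stays in a compact subset of $(0,1)$ on the included types. An example is $1-F(x)\propto(1-x)^n$ on $(\underline x,1)$, with $\underline x>0$ and $n>1/(z^0(1-z^0))$.}

\begin{cor}\label{C:xy}
Let $r=0$ and $f(x,y)=xy$. If $h(x)$ is nondecreasing and $h(x)/x$ is nonincreasing, the throttled platform is optimal for all $\rho$ and $\alpha$. This covers exponential types, Pareto types with finite variance, and Weibull types with shape at most one.
\end{cor}

\subsection{Discussion}

By \eqref{E:bell}, a truthful agent's value is proportional to $1-q$, while the marginal information rent is proportional to $(1-q)/(1+q)$. If match payoffs were fixed in advance, both would be proportional to $1-q$, and the analogue of \eqref{E:pointwise} would have a corner solution. Bargaining is what makes an interior speed optimal.

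For exponential types with mean one, $r=0$ and $f(x,y)=xy$, the platform serves the types $x>1$ and sets $u_x^*=\max\{u^0,2/\sqrt x-1\}$. As $\rho\to\infty$, the throttled tier expands to $(1,4)$ and contains $95\%$ of users. The unmatched share of users converges to
\[
\int_1^4\Big(\frac2{\sqrt x}-1\Big)e^{1-x}\,dx\approx0.52.
\]
By Corollary \ref{C:eff}, whose sufficiency proof does not use compactness, a planner would drive this share to zero. The persistence of delay needs neither patience nor the sorting condition.

\begin{prop}[Persistent Frictions]\label{P:persist}
Let $f(x,y)=xy$, let the environment be regular, and suppose that $\frac14<\zeta<1$ on a set of positive measure. Fix $\alpha$ and any $r\ge0$. There is $c>0$ such that, for all large $\rho$, every implementable platform that earns at least $V$ has $\int u_x(1-u_x)\,dF\ge c$.
\end{prop}

The integrand is zero for excluded types, so the proposition concerns waiting by active users.

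\subsection{Beyond the Sorting Condition}

The sorting condition fails for some familiar distributions, including the uniform distribution on $(0,1)$ with $f(x,y)=xy$. The throttled platform is still nearly optimal when the technology is fast and agents are patient.

\begin{prop}\label{P:approx}
Let $f(x,y)=xy$ and let the environment be regular.
\begin{enumerate}[(i)]
\item For all $r\ge0$ and $\rho>0$, $\ REV^*-V\le\frac12(b+q^0)\int x^2\,dF$.
\item If $r=0$ and $\min\{\zeta,1\}$ is $\Lambda$-Lipschitz in $\ln x$, then $REV^*-V\le C_\Lambda(\alpha/\rho)\int x^2\,dF$, where $C_\Lambda$ depends only on $\Lambda$.
\end{enumerate}
\end{prop}

Part (ii) applies to uniform types. Since $u^0$ is of order $\sqrt{\alpha/\rho}$, any gain from mismatch is of second order in the technological friction. The gain need not be zero.

\begin{prop}\label{P:counter}
Let $r=0$ and $f(x,y)=xy$. For all $\rho$ and $\alpha$, there is a regular environment with $REV^*>V$.
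\end{prop}

In the example, $\zeta$ drops sharply. Two nearly identical types then have very different target speeds, and the monopolist profits from pairing them in a submarket.

\section{Extensions}

\subsection{Observed Availability}

Suppose that the platform sees who is unmatched and that the cap applies only to actual meetings, as in \citet{ILMW}. The constraint $g_x(X)\le1$ becomes $\int u_y\,g_x(dy)\le1$. Idle partners no longer relax anyone's cap, so a weaker condition suffices.

\begin{prop}\label{P:obs}
Let $r=0$, let availability be observed, and define the throttled platform and $\Gamma$ with $1/(1+k)$ in place of $q^0$. If the environment is regular and $\Gamma\ge0$, the throttled platform is optimal. For $f(x,y)=xy$, it is therefore optimal in every regular environment.
\end{prop}

\subsection{Nonstationary Search}

\citet{SSn} show that optimal matching policies can cycle in search economies with constant returns. One might similarly expect the planner here to gain by resting groups in rotation. Let the planner choose rates satisfying \eqref{E:MCC} and symmetric matching sets at each date. The groups are fixed but may be arbitrarily fine, and
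\[
\dot u_i=\alpha(1-u_i)-\rho u_i\int_{\M(i)}u_j\,g_i(dj).
\]

\begin{prop}\label{P:dyn}
In the setting of Theorem \ref{T:eff}, no such policy has long-run average output above $\W^*$, whatever the initial condition.
\end{prop}

\section{Conclusion}

A planner who can design an arbitrary meeting network needs only two-type submarkets, and slows one group only to speed up another. A monopolist has a further reason to slow users down, since delay weakens the bargaining position of those who understate their type. Under the sorting condition, its platform has no mismatch, but it keeps an interval of users waiting for a time that better technology does not shorten. Perfect sorting on a platform is therefore no evidence that its users are served efficiently. The exact optimum remains open when the sorting condition fails or when infinitely lived agents are very impatient.

\appendix

\section{Proofs}

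\subsection{Efficiency}

\begin{proof}[\bf Proof of Theorem \ref{T:eff}]
\emph{Step 1: the cost of a match in a submarket.} For $v\in[u^0,1)$, put $z=u^0(1-v)/(sv)$, which ranges over $(0,1]$. Since $k=s/(u^0)^2$,
\[
s\Big(1+\frac1{kv}\Big)=1+u^0s(z-1),\qquad \frac s{1-v}=1+u^0\Big(\frac1z-1\Big).
\]
Minimizing over $z$ gives, for $P,P'\ge0$,
\begin{equation}\label{E:cost}
\inf_{v\in[u^0,1)}s\left[P\Big(1+\frac1{kv}\Big)+\frac{P'}{1-v}\right]=P+P'-u^0\big(\sqrt{sP}-\sqrt{P'}\big)_+^2.
\end{equation}

\emph{Step 2: the upper bound.} Fix a platform, a DSE and an admissible $p$, and write $p_i=p(x_i)$. Define
\[
N_{ij}=\begin{cases}1+1/(ku_j)&\text{if }u_i<u^0,\\ 1/(1-u_i)&\text{if }u^0\le u_i<1.\end{cases}
\]
Then $(1-u_i)\E_iN_{ij}\le1$. This follows from \eqref{E:cap} in the first case and is an identity in the second. I claim that
\begin{equation}\label{E:pair}
f_{ij}\le s\,(p_iN_{ij}+p_jN_{ji}).
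\end{equation}
Note that $1+1/(ku^0)=1/s$. If $u_i$ and $u_j$ are both below $u^0$, or both at least $u^0$, then $N_{ij},N_{ji}\ge1/s$, and \eqref{E:pair} follows from $f_{ij}\le p_i+p_j$. If $u_i<u^0\le u_j$, it follows from \eqref{E:dual} and \eqref{E:cost} with $v=u_j$. The remaining case is symmetric. Since $m$ is symmetric,
\[
\W\le s\int p_iN_{ij}\,dm\le s\int p\,dF.
\]

\emph{Step 3: attainment.} Let $J=X\times X\times[u^0,1]$ be the compact set of submarkets. With $u=1/(1+kv)$, the fast group has population share $\phi(v)=(1-v)/(2-u-v)$, and there are $M(v)=(1-u)\phi(v)$ matches per head. For a probability measure $\lambda$ on $J$ and $P\in C(X)$, let
\[
\mathcal L(\lambda,P)=\int_J\big[M(v)f(x,y)-\phi(v)P(x)-(1-\phi(v))P(y)\big]\,d\lambda+\int P\,dF.
\]
This function is affine and continuous in each argument, and $\lambda$ ranges over a weakly compact convex set. The minimax theorem \citep{Sion} gives $\max_\lambda\inf_P\mathcal L=\inf_P\max_\lambda\mathcal L$.

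On the left, the infimum is $-\infty$ unless the submarkets in $\lambda$ use exactly the population $F$. In that case $\lambda$ defines a segmented platform with $I=J\times\{\text{fast},\text{slow}\}$, and the infimum is its output.

On the right, adding a constant to $P$ leaves $\mathcal L$ unchanged. So we may assume that the bracket has maximum zero over $J$, and then $\max_\lambda\mathcal L=\int P\,dF$. Taking $v=1$ shows that $P\ge0$. For $v<1$, dividing the bracket by $M(v)$ gives
\[
f(x,y)\le P(x)\Big(1+\frac1{kv}\Big)+\frac{P(y)}{1-v}.
\]
By \eqref{E:cost}, $P/s$ is admissible. The best segmented platform therefore produces at least $\W^*$, and by Step 2 it is efficient.

With $n$ types, the feasible $\lambda$ are the nonnegative measures on $J$ that satisfy $n$ linear equations. Output attains its maximum at an extreme point of this compact set, and an extreme point is supported on at most $n$ points.
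\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:eff}]
Let $p(x)=f(x,x)/2$. The assortative platform produces $s\int p\,dF$, and \eqref{E:becker} says that $p$ is admissible. Step 2 above proves sufficiency.

Suppose that \eqref{E:becker} fails at $(x,y)$. By \eqref{E:cost} and continuity, there is $v<1$ such that
\[
f(x',y')>s\,p(x')\Big(1+\frac1{kv}\Big)+\frac{s\,p(y')}{1-v}
\]
for all $x'$ near $x$ and $y'$ near $y$. The right side is what the agents needed for one match in submarket $(x',y',v)$ produce on the assortative platform. Moving small masses from the two neighborhoods into these submarkets raises output and does not affect the other agents.

Finally, let $d=\sqrt{f(x,x)}-\sqrt{f(y,y)}$. The right side of \eqref{E:becker} is at most $u^0s\,d^2\le d^2/4$. If $\sqrt f$ is supermodular, then $4f(x,y)\le(\sqrt{f(x,x)}+\sqrt{f(y,y)})^2$, so the left side is at least $d^2/2$.
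\end{proof}

\subsection{Revenue}

Throughout, write $a_x=f(x,x)$.

\begin{proof}[\bf Proof of Lemma \ref{L:rev}]
Let $x>\hat x$. In the equation for $\tilde w_{x,\hat x}$, restrict the integral to $\M(\hat x)$ and drop the positive part. This gives $\tilde w_{x,\hat x}\ge\eta_{\hat x}\E_{\hat x}[f(x,y)-w_y]$. By \eqref{E:IC} and \eqref{E:bell},
\[
U(x)-U(\hat x)\ge\eta_{\hat x}\,\E_{\hat x}[f(x,y)-f(\hat x,y)]\ge0.
\]
So $U$ is nondecreasing, and Fatou's lemma gives $U'(x)\ge\eta_x\E_xf_1(x,y)$ almost everywhere. In particular, the right side is finite almost everywhere. Since $U\ge0$, we have $U(x)\ge\int_{\inf X}^xU'$. Tonelli's theorem yields $\int U\,dF\ge\int h(x)\eta_x\E_xf_1(x,y)\,dF$. Subtract this from $\int w\,dF=\int(1-q_x)\E_x\pi_{xy}\,dF$, which is finite, and use \eqref{E:qu}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:impl}]
Since $u_x^*\ge u^0$, the cap is respected. The balance and Bellman equations hold with $u_x=u^*_x$ and $w_x=(1-q_x^*)a_x/2$. The own-type surplus $q_x^*a_x$ is positive, so this is a DSE. Truthful utility is $U(x)=\int_{\inf X}^x\eta_y^*f_1(y,y)\,dy\ge0$.

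By regularity, $\eta^*$ is nondecreasing. Since $da_x/dx=2f_1(x,x)$, it follows that $U(x)\le\eta_x^*a_x/2\le w_x$, so $t_x\ge0$. A type $x$ who reports $\hat x$ obtains the larger of $-t_{\hat x}\le0$ and
\[
\eta_{\hat x}^*\big(f(x,\hat x)-w_{\hat x}\big)-t_{\hat x}=U(\hat x)+\int_{\hat x}^x\eta_{\hat x}^*f_1(y,\hat x)\,dy.
\]
This is at most $U(x)$ because $\eta_{\hat x}^*f_1(y,\hat x)$ is nondecreasing in $\hat x$. Hence \eqref{E:IC} holds, and Tonelli's theorem gives $REV=V$.

If all matches are between equal types, \eqref{E:cap} gives $u_x\ge u^0$, so $q_x\ge q^0$. Lemma \ref{L:rev} and \eqref{E:pointwise} then give $REV\le V$.
\end{proof}

The next three lemmas use the following notation. Let $\KL(p\,\|\,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$. Pinsker's inequality states that $\KL(p\,\|\,q)\ge2(p-q)^2$. Observe that $q_x^*=\max\{q^0,2\sigma_x-1\}$. Put $\chi_x=(1-\sigma_x/z^0)_+$, and for $q<1$ define
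\begin{align}
K_x(q)&=\sigma_x\ln\frac{1+q_x^*}{1+q}+(1-\sigma_x)\ln\frac{1-q_x^*}{1-q}\notag\\
&=(1-\chi_x)\KL\Big(\frac{1+q_x^*}2\,\Big\|\,\frac{1+q}2\Big)+\chi_x\ln\frac{1-q^0}{1-q},\label{E:K}
\end{align}
with $0\ln0=0$. To check the second line, note that $\sigma_x=(1+q_x^*)/2$ if $\chi_x=0$, while otherwise $q_x^*=q^0$ and $\sigma_x=(1-\chi_x)z^0$. Finally, let
\[
\gamma_x=\chi_x\gamma^0,\qquad \gamma^0=\frac{q^0}{2-q^0+bsq^0},\qquad
L_{xy}=K_x(q_x)+\gamma_x\ln\frac{1-u_x}{k\,u_xu_y}.
\]
The number $\gamma_x$ is the multiplier on \eqref{E:cap}. It satisfies $0\le\gamma_x\le\chi_x\le1-\sigma_x$.

\begin{lem}[Reduction to Pairs]\label{L:pairs}
Every implementable platform satisfies
\[
2(\mathcal R-V)\le\int\Big[\psi_x\pi_{xy}+\psi_y\pi_{yx}-\sqrt{\psi_x\psi_y}\,f(x,y)\,e^{(\Gamma(x,y)+L_{xy}+L_{yx})/2}\Big]dm-2\int_{\{u_x=1\}}V_x\,dF.
\]
\end{lem}

\begin{proof}
Let $\tau_{xy}=f_1(x,y)/f_1(x,x)$ and $Q_{xy}=\frac12a_x\tau_{xy}^{\sigma_x}e^{L_{xy}}$. By the definition of $\sigma_x$,
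\[
h(x)f_1(x,x)\ge\tfrac12a_x\sigma_x(1+q_x^*),\qquad V_x=\tfrac12a_x(1-\sigma_x)(1-q_x^*).
\]
For almost every $x$ with $u_x<1$, it follows that
\begin{align}
\frac{h(x)\E_xf_1(x,y)}{1+q_x}+\frac{V_x}{1-q_x}
&\ge\frac{a_x}2\left[\sigma_x\frac{1+q_x^*}{1+q_x}\E_x\tau_{xy}+(1-\sigma_x)\frac{1-q_x^*}{1-q_x}\right]\notag\\
&\ge\frac{a_x}2\,(\E_x\tau_{xy})^{\sigma_x}e^{K_x(q_x)}\ \ge\ \E_xQ_{xy}.\label{E:holder}
\end{align}
The second inequality is the weighted arithmetic--geometric mean inequality. For the third, let $Z=(1-u_x)/(ku_xu_y)$. Since $\sigma_x+\gamma_x\le1$, H\"older's inequality gives $\E_x[\tau^{\sigma_x}Z^{\gamma_x}]\le(\E_x\tau)^{\sigma_x}(\E_xZ)^{\gamma_x}$, and $\E_xZ\le1$ by \eqref{E:cap}.

Multiply \eqref{E:holder} by $1-q_x=\psi_x(1-u_x)$ and integrate over $\{u_x<1\}$. The result is
\[
\mathcal R-V\le\int\psi_x(\pi_{xy}-Q_{xy})\,dm-\int_{\{u_x=1\}}V_x\,dF.
\]
Symmetrize the first integral, and use $\psi_xQ_{xy}+\psi_yQ_{yx}\ge2\sqrt{\psi_x\psi_yQ_{xy}Q_{yx}}$. The lemma follows because $4Q_{xy}Q_{yx}=f(x,y)^2e^{\Gamma(x,y)+L_{xy}+L_{yx}}$.
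\end{proof}

\begin{lem}[The Gain from Availability]\label{L:avail}
Let $q_x,q_y\in(0,1)$ be arbitrary, with $u_x,u_y$ given by \eqref{E:qu}. Write $\Delta=|\sigma_x-\sigma_y|$ and $\nu_x=q_x-q_x^*$.
\begin{enumerate}[(i)]
\item There are $\bar b>0$ and $c_0>0$, depending only on $k$, such that for $0\le b\le\bar b$,
\[
L_{xy}+L_{yx}\ge-\Delta^2+c_0(\nu_x^2+\nu_y^2+\Delta^2).
\]
\item If $b=0$, then also $L_{xy}+L_{yx}\ge-u^0\Delta\,[1+\ln(1+2\Delta/u^0)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_x=K_x(q_x)+\gamma_x\ln\frac{1-u_x}{ku_x^2}$. Then
\begin{equation}\label{E:split}
L_{xy}+L_{yx}=H_x+H_y+(\gamma_x-\gamma_y)\ln(u_x/u_y).
\end{equation}

\emph{Step 1: a lower bound on $H_x$.} By \eqref{E:qu}, $(1-u)/(ku^2)$ is proportional to $(1-q)(1-bq)/q^2$, and it equals one at $q^0$. So \eqref{E:K} gives
\[
H_x=(1-\chi_x)\KL\Big(\frac{1+q_x^*}2\,\Big\|\,\frac{1+q_x}2\Big)+\chi_xH^0(q_x),
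\]
where
\[
H^0(q)=-(1-\gamma^0)\ln\frac{1-q}{1-q^0}-2\gamma^0\ln\frac q{q^0}+\gamma^0\ln\frac{1-bq}{1-bq^0}.
\]
When $b=0$, we have exactly $H^0(q)=(2\gamma^0/q^0)\KL(q^0\|q)$.

For general $b$, the choice of $\gamma^0$ and the identity $s=(1-q^0)/(1-bq^0)$ make the derivative of $H^0$ vanish at $q^0$. With $d(t)=t-1-\ln t\ge0$, we therefore have
\begin{align*}
H^0(q)&=(1-\gamma^0)\,d\Big(\frac{1-q}{1-q^0}\Big)+2\gamma^0d\Big(\frac q{q^0}\Big)-\gamma^0d\Big(\frac{1-bq}{1-bq^0}\Big),\\
\KL(q^0\|q)&=(1-q^0)\,d\Big(\frac{1-q}{1-q^0}\Big)+q^0d\Big(\frac q{q^0}\Big).
\end{align*}
Let $b\to0$ with $k$ fixed, so that $q^0\to u^0\in(0,1)$. The last term of $H^0$ is $O(b^2)(q-q^0)^2$, and hence $O(b^2)\KL(q^0\|q)$. It follows that $H^0(q)=(2+o(1))(\gamma^0/q^0)\KL(q^0\|q)$ uniformly in $q$. Also $\gamma^0/q^0\to1/(2-u^0)>1/2$. Thus $H^0(q)\ge(\frac14+\gamma^0/q^0)\KL(q^0\|q)$ for all small $b$, including $b=0$. Since $q_x^*=q^0$ whenever $\chi_x>0$, Pinsker's inequality yields
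\begin{equation}\label{E:H}
H_x\ge\tfrac12\nu_x^2+\frac{\gamma_x}{q^0}\KL(q^0\|q_x).
\end{equation}

\emph{Step 2: part (i).} Label the pair so that $\sigma_x\le\sigma_y$. Put
\[
A=\min\{\sigma_y,z^0\}-\min\{\sigma_x,z^0\},\qquad B=\Delta-A,\qquad
G=\frac{\gamma_x-\gamma_y}{q^0}=\frac{\gamma^0}{q^0z^0}\,A.
\]
If $A=0$, then \eqref{E:split} and \eqref{E:H} give $L_{xy}+L_{yx}\ge\frac12(\nu_x^2+\nu_y^2)$. Both parts then hold, with any $c_0\le\frac12$. So suppose that $A>0$. Then $q_x^*=q^0$ and $q_y^*=q^0+2B$.

By \eqref{E:qu}, $\ln(u_x/u_y)$ is the sum of three logarithms, which satisfy
\[
q^0\ln\frac{q_x}{q^0}\ge\nu_x-\KL(q^0\|q_x),\qquad
q^0\ln\frac{q^0}{q_y}\ge-\nu_y-2B,\qquad
\ln\frac{1-bq_y}{1-bq_x}\ge-\frac{b\,|q_x-q_y|}{1-b}.
\]
The first inequality restates $\KL(q^0\|q)\ge q^0d(q/q^0)$, and the second uses $\ln t\le t-1$. Since $G\le\gamma_x/q^0$, the entropy term in \eqref{E:H} absorbs the one above. Using $|q_x-q_y|\le|\nu_x|+|\nu_y|+2B$, we obtain
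\[
L_{xy}+L_{yx}\ge\tfrac12(\nu_x^2+\nu_y^2)-\beta A\,(|\nu_x|+|\nu_y|+2B),\qquad\text{where }\beta=\frac{\gamma^0}{(1-b)q^0z^0}.
\]
At $b=0$, $\beta=1/(1+u^0s/2)<1$. By continuity, $\beta\le\bar\beta<1$ for all small $b$. Since $A|\nu|\le(A^2+\nu^2)/2$ and $A^2+2AB\le\Delta^2$,
\[
L_{xy}+L_{yx}\ge\tfrac12(1-\bar\beta)(\nu_x^2+\nu_y^2)-\bar\beta\Delta^2.
\]
This proves (i) with $c_0=(1-\bar\beta)/2$.

\emph{Step 3: part (ii).} Let $b=0$ and $A>0$. Then $q=u$ and $G\le\Delta$. Put $\xi=u_x/u^0$. Step 1 gives $H_x\ge2G\KL(u^0\|u_x)\ge2Gu^0d(\xi)$, so
\[
H_x+Gu^0\ln\xi\ge Gu^0(2\xi-2-\ln\xi)\ge Gu^0(\ln2-1)\ge-\tfrac12u^0\Delta.
\]
Next let $v=u^0+2\Delta\ge u_y^*$. Concavity of the logarithm gives $\ln(u_y/u^0)\le\ln(v/u^0)+|\nu_y|/v$. By \eqref{E:H} and $v^2\ge8u^0\Delta$,
\[
H_y-Gu^0\ln\frac{u_y}{u^0}\ge-u^0\Delta\ln\frac v{u^0}-\frac12\Big(\frac{u^0\Delta}v\Big)^2\ge-u^0\Delta\Big[\ln\frac v{u^0}+\frac1{16}\Big].
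\]
Add the two bounds and use \eqref{E:split}.
\end{proof}

\begin{lem}[A Floor on Unmatched Fractions]\label{L:floor}
Fix $\underline u\in[0,1)$. Define $q^*$, $\sigma$, $\Gamma$ and $V$ with $\underline u$ in place of $q^0$, and denote the last by $V[\underline u]$. Suppose that $\Gamma\ge0$. If $u_x\ge\underline u$ for all $x$, and $m$ is symmetric with marginal $(1-u_x)F(dx)$, then
\[
\int\left[\frac{f(x,y)}2-\frac{h(x)f_1(x,y)}{1+u_x}\right]dm\le V[\underline u].
\]
\end{lem}

\begin{proof}
We may assume that the integral is finite. Repeat the proof of Lemma \ref{L:pairs} with $q=u$, $\psi=1$, $\pi=f/2$ and $\gamma=0$. Then \eqref{E:cap} is not used. By \eqref{E:K}, $L_{xy}=K_x(u_x)\ge0$, so the resulting integrand is nonpositive.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:rev}]
By Proposition \ref{P:impl}, it suffices to show that every implementable platform has $REV\le V$, and to examine the case of equality.

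\emph{Part (i).} When $r=0$, we have $\psi=1$. Since $\pi_{xy}+\pi_{yx}=f(x,y)$, Lemmas \ref{L:rev} and \ref{L:pairs} give
\begin{equation}\label{E:gap}
2(REV-V)\le\int f\,\Big[1-e^{(\Gamma+L_{xy}+L_{yx})/2}\Big]dm-2\int_{\{u_x=1\}}V_x\,dF.
\end{equation}
By the sorting condition and Lemma \ref{L:avail}(i), $\Gamma+L_{xy}+L_{yx}\ge c_0(\nu_x^2+\nu_y^2+\Delta^2)$. Hence $REV\le V$.

Suppose that equality holds. Then $u_x=u_x^*=u_y$ for $m$-almost every pair. Moreover $V_x=0$, and hence $u_x^*=1$, for almost every $x$ with $u_x=1$. So $u=u^*$ almost everywhere. For almost every $x$ with $u_x<1$, we have $0<\sigma_x<1$, $L_{xy}=0$ almost surely, and equality throughout \eqref{E:holder}. Equality in the second step forces $\E_x\tau_{xy}=1$. Equality in the third forces $\tau_{xy}$ to be almost surely constant. Thus $\tau_{xy}=1$, and $f_{12}>0$ gives $y=x$.

\emph{Part (ii).} Take $b\le\min\{\bar b,\frac12\}$. Below, $C$ and $c_1$ are positive constants that depend only on $f$, $X$, $k$ and $c$, and $C$ may change between lines. Let
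\[
D(x,y)=\nu_x^2+\nu_y^2+\Delta^2+(1-\sigma_x)^2(x-y)^2.
\]
The margin and Lemma \ref{L:avail}(i) give $\Gamma+L_{xy}+L_{yx}\ge\min\{c,c_0\}D$. Since $f$ is bounded away from zero,
\begin{equation}\label{E:slack}
\sqrt{\psi_x\psi_y}\,f\,e^{(\Gamma+L_{xy}+L_{yx})/2}\ge\sqrt{\psi_x\psi_y}\,f+c_1D.
\end{equation}
Because $|q_x^*-q_y^*|\le2\Delta$ and $1-q_x^*\le2(1-\sigma_x)$, we also have
\begin{equation}\label{E:D}
|q_x-q_y|+(1-q_x)|x-y|\le C\sqrt D.
\end{equation}

I next bound wage differences within matches. Let $\hat w_x=(1-q_x)a_x/2$ and $e_x=w_x-\hat w_x$. Both are bounded. By \eqref{E:D}, $|\hat w_x-\hat w_y|\le C\sqrt D$. Subtracting the identity $\hat w_x=\eta_x(a_x-\hat w_x)$ from \eqref{E:bell} gives
\[
e_x=\E_x\big[\eta_x\,(f(x,y)-a_x+\hat w_x-\hat w_y)\big]-\eta_x\E_xe_y.
\]
The expression in square brackets is at most $C\sqrt D$ in absolute value, by \eqref{E:D} and $\eta_x\le1-q_x$. Let $\|\cdot\|$ be the norm of $L^2(m)$. Jensen's inequality and the symmetry of $m$ give $\|\E_xe_y\|\le\|e_y\|=\|e_x\|$. Since $q_x\ge1/(1+k)$, we have $\eta_x\le k/(k+2)<1$. Therefore $\|e_x\|\le C\|\sqrt D\|$, and
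\begin{equation}\label{E:wage}
\|w_x-w_y\|\le C\|\sqrt D\|.
\end{equation}

Finally,
\[
\psi_x\pi_{xy}+\psi_y\pi_{yx}=\sqrt{\psi_x\psi_y}\,f+\tfrac12\big(\sqrt{\psi_x}-\sqrt{\psi_y}\big)^2f+\tfrac12(\psi_x-\psi_y)(w_x-w_y),
\]
and $|\psi_x-\psi_y|=b|q_x-q_y|\le Cb\sqrt D$. By \eqref{E:wage} and the Cauchy--Schwarz inequality, the last two terms integrate to at most $Cb\int D\,dm$. Lemmas \ref{L:rev} and \ref{L:pairs} and \eqref{E:slack} now give
\[
2(REV-V)\le(Cb-c_1)\int D\,dm-2\int_{\{u_x=1\}}V_x\,dF.
\]
For $b<c_1/C$, this proves $REV\le V$. Equality requires that $D=0$ $m$-almost everywhere and that the last integral vanish. As in part (i), $u=u^*$ almost everywhere. Matched types then have $\sigma_x<1$, so $D=0$ gives $y=x$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:xy}]
The environment is regular. For $x>y$, monotonicity of $h$ gives $\zeta(x)\ge(y/x)\zeta(y)$, so $\sigma_x\ge(y/x)\sigma_y$. Thus $0\le\sigma_y-\sigma_x\le1-y/x\le\ln(x/y)$, which implies the sorting condition. In each of the examples, $h(x)$ is proportional to a power of $x$ with exponent in $[0,1]$.
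\end{proof}

For the next two proofs, take $f(x,y)=xy$. Lemma \ref{L:rev}, together with $\psi\le1$, $\pi\ge0$ and \eqref{E:qu}, gives
\begin{equation}\label{E:allr}
REV\le\int y\left[\frac x2-h(x)\,\frac{1-b}{1-b+(1+b)u_x}\right]dm.
\end{equation}
Raising $q$ to $\max\{q,q^0\}$ lowers \eqref{E:pointwise} by at most $q^0x^2/2$. Therefore
\begin{equation}\label{E:V0}
V\ge V[0]-\frac{q^0}2\int x^2\,dF.
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{P:persist}]
The bound \eqref{E:allr} remains valid when $h(x)$ is replaced by $\min\{h(x),x/2\}$. The fraction that multiplies $h$ is at least $1-Cu_x$, where $C=(1+b)/(1-b)$. With $\varphi(x)=x(\frac12-\zeta(x))_+$, we obtain
\[
REV\le\int y\,\varphi(x)\,dm+\frac C2\int xu_x\,y\,dm.
\]
Since $\varphi$ is nonnegative and nondecreasing and $m$ is symmetric, the first term is at most $V_s:=\int x\varphi(x)\,dF$. The Cauchy--Schwarz inequality then gives
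\[
REV\le V_s+\frac C2\Big(\int x^2u_x(1-u_x)\,dF\Big)^{1/2}\Big(\int x^2\,dF\Big)^{1/2}.
\]
Where $\frac14<\zeta<1$, the integrand of $V[0]$ is $x^2(1-\sqrt\zeta)^2$, which strictly exceeds $x\varphi(x)$. Elsewhere the two agree. So $V[0]>V_s$. As $\rho\to\infty$, $q^0\to0$. By \eqref{E:V0}, $REV\ge V$ then forces $\int x^2u_x(1-u_x)\,dF$ to be bounded away from zero. Since $x^2$ is integrable, so is $\int u_x(1-u_x)\,dF$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:approx}]
(i) The fraction that multiplies $h$ in \eqref{E:allr} is at least $(1-b)/(1+u_x)$. Regularity gives $\Gamma\ge0$ for every floor. Lemma \ref{L:floor} with $\underline u=0$ therefore yields $REV\le(1-b)V[0]+\frac b2\int x^2\,dF$. Now apply \eqref{E:V0}.

(ii) Since $z^0\ge\frac12$, $\sigma$ is a $2$-Lipschitz function of $\min\{\zeta,1\}$. Hence $\Gamma=\Delta|\ln(x/y)|\ge\Delta^2/(2\Lambda)$. By Lemma \ref{L:avail}(ii),
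\[
\Gamma+L_{xy}+L_{yx}\ge-4C_\Lambda(u^0)^2,\qquad\text{where }
4C_\Lambda=\sup_{t\ge0}\Big\{t\,[1+\ln(1+2t)]-\frac{t^2}{2\Lambda}\Big\}<\infty.
\]
Substitute this into \eqref{E:gap}, and use $1-e^{-t}\le t$ and $(u^0)^2=s/k\le\alpha/\rho$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:counter}]
Fix $v\in(u^0,1)$. Let $u=1/(1+kv)<u^0$ and $\zeta_0=(1+v)^2/4$. For small $\epsilon>0$, let $X=(1,1+2\epsilon)$. Set $1-F(x)=x^{-1/\zeta_0}$ on $X_1=(1,1+\epsilon)$, and spread the remaining mass uniformly over the rest of $X$. Then $\zeta=\zeta_0$ on $X_1$, and $\zeta(x)=(1+2\epsilon-x)/x\le\epsilon$ elsewhere. The environment is regular, with $u^*=v$ on $X_1$ and $u^*=u^0$ elsewhere.

The mass $F(X_1)$ is $O(\epsilon)$. Let $X_2$ be the open interval of highest types that has mass $F(X_1)(1-v)/(1-u)$. Pair $X_2$ with $X_1$ by rank, in submarkets with fast side $X_2$ and unmatched fractions $u$ and $v$. Let every other type meet itself at full speed. Denote the partner of $x$ by $y(x)$.

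By \eqref{E:bell}, all wages are at most $(1+2\epsilon)^2k/(k+2)$, which is below one for small $\epsilon$. So every deviator accepts the partner he is offered. His payoff from report $\hat x$ is then affine in his type, with slope $R(\hat x)=\eta_{\hat x}y(\hat x)$. The function $R$ increases within each of the three intervals. Since $v>u^0>u$, it also jumps upward between them when $\epsilon$ is small. The fees that give $U(x)=\int_1^xR$ therefore satisfy \eqref{E:IC}, and
\[
REV=\int(1-u_x)\,y(x)\left[\frac x2-\frac{h(x)}{1+u_x}\right]dF.
\]
The integrand minus $V_x$ is $O(\epsilon)$ on $X_1$, equals $(u^0-u)/2+O(\epsilon)$ on $X_2$, and is zero elsewhere. The masses of $X_1$ and $X_2$ are in a fixed ratio, so $REV>V$ for small $\epsilon$.
\end{proof}

\subsection{Extensions}

\begin{proof}[\bf Proof of Proposition \ref{P:obs}]
Under the new cap, the balance equation still gives $u_x\ge1/(1+k)$. The proof of Lemma \ref{L:rev} does not use the cap, so Lemma \ref{L:floor} gives $REV\le V[1/(1+k)]$. The throttled platform satisfies the new cap because $(1-u_x^*)/(ku_x^*)\le1$. By the proof of Proposition \ref{P:impl}, it is implementable and attains the bound.
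\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:dyn}]
Choose the unit of time so that $\alpha=1$. The formula for $m$ now describes the flow $m_t$ of newly matched agents at date $t$. Output up to date $T$ is at most $\max f+\frac12\int_0^T\!\int f\,dm_t\,dt$.

Let $p$ be admissible. By \eqref{E:cost}, so is $p+\epsilon$ for any $\epsilon>0$, so it suffices to consider $p\ge\epsilon$. Let $\bar N=1+\max f/(s\epsilon)$. Define $n(u)=1$ for $u<u^0$, and $n(u)=\min\{1/(1-u),\bar N\}$ otherwise. Put $N_{ij}=n(u_i)+\mathbf 1\{u_i<u^0\}/(ku_j)$. Then \eqref{E:pair} holds $m_t$-almost everywhere. Indeed, it is immediate if either truncation binds, and otherwise the earlier proof applies.

Group $i$ forms matches at rate $1-u_i-\dot u_i$. With $\Phi(u)=\int_0^un$, at almost every date,
\[
\int_{\M(i)}N_{ij}\,ku_iu_j\,g_i(dj)\le n(u_i)(1-u_i-\dot u_i)+u_i\mathbf 1\{u_i<u^0\}\le1-\frac d{dt}\Phi(u_i).
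\]
Multiply by $sp_i$ and integrate over groups and dates. Since $0\le\Phi\le\bar N$, output up to $T$ is at most $\max f+(T+\bar N)\,s\int p\,dF$. Divide by $T$, let $T\to\infty$, and take the infimum over $p$.
\end{proof}

\end{document}
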